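\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\gen}{\mathrm{Gen}}
\newcommand{\cN}{\mathcal N}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\prt}{par}
\DeclareMathOperator{\Chi}{Chi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\KK{\mathbb K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Scalar perturbations of shifts on trees]{Dynamics of scalar perturbations of weighted shifts on directed trees}
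\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B_\lambda$ be a weighted backward shift on an $\ell^p$- or $c_0$-space of a directed tree. For every tree, weight and scalar $a$ we prove that $aI+B_\lambda$ is hypercyclic if and only if it is weakly mixing, and we characterize when this happens. The case $a=0$ is a theorem of Grosse-Erdmann and Papathanasiou. For $a=1$, the subject of a problem of Salas, we obtain the characterization in closed form for two classes of weights. In the first class it is the divergence of a logarithmic sum, in the second the supercyclicity of $B_\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted shifts on trees}
Hypercyclic unilateral and bilateral weighted shifts were characterized by Salas \cite{Sal95}. Shifts on directed trees were introduced by Jab{\l}o\'nski, Jung and Stochel \cite{JJS12}, and their dynamics was first considered by Mart\'inez-Avenda\~no \cite{Mar17}. The basic result is due to Grosse-Erdmann and Papathanasiou \cite[Theorems 4.4 and 5.3]{GrPa}: a weighted backward shift $B_\lambda$ on $\ell^p(V)$, $1\leq p<\infty$, or on $c_0(V)$ is hypercyclic if and only if it is weakly mixing, and this is the case precisely when certain expressions in the weights tend to infinity along a common sequence of times.

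This theorem has since been extended to Fr\'echet sequence spaces \cite{GrPa2} and to $\mathcal F$-transitivity \cite{AbAb}, and there are counterparts for $\ell^p$-sums \cite{MePa} and lattice graphs \cite{CWZ}. In these settings the operator moves each generation into the preceding one, so that different generations never interact.

\subsection{Perturbations of the identity}
The generations do interact under $I+B_\lambda$. For unilateral shifts this operator is always hypercyclic \cite{Sal95}, and on rooted leafless trees it is always mixing \cite[Corollary 7.1]{GrPa}. For bilateral shifts it may or may not be hypercyclic. Salas \cite{Sal07} and Shkarin \cite[Problem 4.4]{Shk07} asked for a characterization, and \cite[Problem 7.2]{GrPa} asks the same for all unrooted trees.

Hypercyclic examples on $\ZZ$ were constructed in \cite{Sal07}, and generic weights are studied in \cite{Shk08} and \cite{LiLi}. Shkarin \cite[Section 4]{Shk07} reports that, on $\ell^p(\ZZ)$ with $p\leq2$, supercyclicity of $I+B_\lambda$ implies that of $B_\lambda$. With \cite{Gri05} this gives, for $I+B_\lambda$ on those spaces, the equivalence of hypercyclicity and weak mixing, as well as the necessity in Theorem \ref{t-fast} below. Sufficient conditions for diagonal perturbations of unilateral shifts can be found in \cite{MTT}.

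\subsection{Results}
Theorem \ref{t-main} extends the theorem of \cite{GrPa} from $B_\lambda$ to $aI+B_\lambda$, with no restriction on the weight, the exponent or the scalar $a$. The main point is that hypercyclicity implies weak mixing, which fails for general operators \cite{DeRe09}. We deduce it from total positivity.

The characterizing condition involves two extremal problems. For $a=0$ they are solved at once and give the conditions of \cite{GrPa}. For $a=1$ they lead to questions of quasi-analyticity. As a sample, let $V=\ZZ$, $W_0=1$ and $W_k/W_{k-1}=|\lambda_k|$. Suppose that, for some $r\in(0,2)$, the series
\[
\sum_{k\in\ZZ}\frac{\log(W_k/r^k)}{1+k^2}
\]
is not of the form $\infty-\infty$. Then $I+B_\lambda$ \emph{is hypercyclic if and only if the sum is $+\infty$}, and in that case it is mixing. Theorem \ref{t-log} gives such a criterion on arbitrary unrooted trees, and it allows $r$ to vary and even to tend to $0$. It yields a complete solution of the problem for Rolewicz operators on all trees (Corollary \ref{c-rol}). For rapidly decreasing weights on $\ZZ$ the answer is of a different nature: $I+B_\lambda$ is hypercyclic if and only if $B_\lambda$ is supercyclic (Theorem \ref{t-fast}).

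We do not obtain a closed formula for all weights. Outside these two classes our answer to the problem of Salas is the extremal condition of Theorem \ref{t-main}.

\subsection{Linear dynamics}
Let $T$ be a bounded operator on a separable Banach space $X$ over $\KK=\RR$ or $\CC$. It is \emph{hypercyclic} if it has a dense orbit, \emph{weakly mixing} if $T\oplus T$ is hypercyclic, and \emph{mixing} if, for any non-empty open sets $U,U'$, the set $T^n(U)$ meets $U'$ for all large $n$. If $T$ is hypercyclic, then $T^*$ has no eigenvalues and $\gamma T$ is hypercyclic whenever $|\gamma|=1$. See \cite{BM09} and \cite{GrPe11} for these facts.

For an increasing sequence $\bn=(n_k)_k$ of positive integers put
\[
G(\bn)=\{(x,y)\in X\times X:\text{ there are }x_k\to x\text{ with }T^{n_k}x_k\to y\}.
\]
We call a subset of $X\times X$ \emph{attainable} if it lies in some $G(\bn)$.

\begin{lemma}\label{l-att}
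{\rm (a)} $G(\bn)$ is a closed subspace. It is invariant under $A\oplus A$ for every bounded operator $A$ that commutes with $T$.

{\rm (b)} If the sets $M_j$ are attainable and each point of $M$ is the limit of a sequence $w_j\in M_j$, then $M$ is attainable.

{\rm (c)} If $T$ is hypercyclic, then every point is attainable. The operator $T$ is weakly mixing if and only if $X\times X$ is attainable, and it is mixing if and only if $G(\bn)=X\times X$ for the full sequence.
\end{lemma}

\begin{proof}
We have $w\in G(\bn)$ if and only if $\dist(w,\graph T^{n_k})\to0$, which gives (a). By separability and a diagonal argument, $M$ is attainable if and only if
\[
\liminf_{n\to\infty}\max_{w\in F}\dist(w,\graph T^n)=0
\]
for every finite set $F\subset M$. This gives (b). It also gives (c), since hypercyclicity is equivalent to topological transitivity, and all finite direct sums of a weakly mixing operator with itself are hypercyclic.
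\end{proof}

We will use the following result of Grivaux and Shkarin, see \cite[Section 2.1]{BM09} and \cite{Shk08}.

\begin{theorem}\label{t-GS}
Let $A$ be a bounded operator on $X$ such that $\bigcup_n(\ker A^n\cap A^n(X))$ is dense. Then $aI+A$ is mixing whenever $|a|=1$.
\end{theorem}

\section{Shifts on trees}

\subsection{Trees, spaces and shifts}
We keep the notation of \cite{GrPa}. Thus $V$ is a countable directed tree, $\prt(v)$ is the parent of $v$, and $\Chi(v)$ is the set of its children. The generations $\gen_k$ are numbered so that $\gen_0$ contains a fixed vertex $v_0$ and $\gen_{k+1}$ consists of the children of $\gen_k$. Two vertices $u,v$ are in the same generation if and only if $\prt^n(u)=\prt^n(v)$ for some $n$. An unrooted tree has a \emph{free left end} if $\gen_k$ is a singleton for all sufficiently negative $k$.

A \emph{weight} is a family of non-zero scalars indexed by $V$. For a weight $\mu$, the spaces $\ell^p(V,\mu)$, $1\leq p<\infty$, and $c_0(V,\mu)$ consist of those $f$ for which $(f(v)\mu_v)_v$ lies in $\ell^p(V)$ or $c_0(V)$, respectively. Under the bilinear pairing $\langle f,g\rangle=\sum_vf(v)g(v)$ the dual space is $\ell^{p^*}(V,1/\mu)$, where $p^*$ is the conjugate exponent and $p^*=1$ for $c_0$. We write $e_v=\chi_{\{v\}}$.

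The weighted backward shift is given by
\[
(B_\lambda f)(v)=\sum_{u\in\Chi(v)}\lambda_uf(u),
\]
and $B$ denotes the shift with all $\lambda_u=1$. If $u\in\Chi^n(v)$, let $\lambda(v\to u)=\prod_{j=0}^{n-1}\lambda_{\prt^j(u)}$. By \cite[Section 2.3]{GrPa}, $B_\lambda$ on an unweighted space is isometrically conjugate to $B$ on the corresponding space with the weight
\begin{equation}\label{eq-conj}
\mu_u=\frac{\lambda(w\to v_0)}{\lambda(w\to u)},
\end{equation}
where $w$ is any common ancestor of $u$ and $v_0$. We pass freely between the two pictures.

If $v$ is a leaf then $B_\lambda^*e_v=0$, so that no operator $aI+B_\lambda$ is hypercyclic. \emph{From now on, all trees are therefore leafless, and all shifts are assumed to be bounded.}

\subsection{Collapsing the generations}
Let $X=\ell^p(V,\mu)$ or $c_0(V,\mu)$. If $V$ is unrooted we set
\[
W_k=\|\chi_{\gen_k}\|_{X^*}=\big\|(1/\mu_u)_{u\in\gen_k}\big\|_{p^*}\in(0,\infty],\quad k\in\ZZ.
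\]
For a weighted shift these numbers are defined through \eqref{eq-conj}; on $\ZZ$ they are those of the introduction. Since $B^*\chi_{\gen_{k-1}}=\chi_{\gen_k}$, we have $W_k\leq\|B\|W_{k-1}$.

If $V$ is unrooted, let $\cN$ be the space of finitely supported sequences whose sum over each generation is zero. If $V$ is rooted, let $\cN$ be the space of all finitely supported sequences.

\begin{lemma}\label{l-collapse}
{\rm (a)} $B(\cN)=\cN$, and each element of $\cN$ is annihilated by a power of $B$.

{\rm (b)} Let $V$ be unrooted. An element of $X^*$ annihilates $\cN$ if and only if it is constant on each generation. If $W_k=\infty$, then $e_v\in\overline\cN$ for all $v\in\gen_j$, $j\leq k$.

{\rm (c)} If $V$ is unrooted and all $W_k$ are finite, then the operator induced by $B$ on $X/\overline\cN$ is similar to the backward shift on $\ell^p(\ZZ,1/W)$ or $c_0(\ZZ,1/W)$, respectively.
\end{lemma}

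\begin{proof}
In the unrooted case $\cN$ is spanned by the differences $e_u-e_v$ with $u,v$ in the same generation. This gives (a), the rooted case being obvious, and the first claim in (b). If $W_k=\infty$ then $W_j=\infty$ for $j\leq k$. An element of $X^*$ that is constant on $\gen_j$ then vanishes there, and the Hahn--Banach theorem gives the second claim.

For (c), let $(\pi f)(k)=\sum_{v\in\gen_k}f(v)$. We have $|(\pi f)(k)|\leq W_k\|f\chi_{\gen_k}\|$, so $\pi$ is a contraction into the stated space. It is onto because $\gen_k$ carries a finitely supported sequence of sum $1$ and norm at most $2/W_k$. By (b) its kernel is $\overline\cN$, and clearly $\pi B=B\pi$.
\end{proof}

\section{Dynamics of $aI+B_\lambda$ - arbitrary weights}

We begin with $V=\ZZ$, where $Be_k=e_{k-1}$. The following lemma is our substitute for cutting a vector into its generations. It combines the total positivity of binomial matrices \cite{Kar68} with the decomposition of a vector into elementary vectors of conforming signs \cite{Roc69}.

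\begin{lemma}\label{l-split}
Let $a\geq0$, $n\geq1$ and $A=(aI+B)^n$. Let $x$ be a finitely supported real sequence on $\ZZ$ such that $y=Ax$ satisfies $y(j)y(j+1)<0$ for some $j$. Then there is a real sequence $x'$ such that, with $y'=Ax'$,
\begin{enumerate}[{\rm (i)}]
\item for every $k$, $x'(k)$ lies between $0$ and $x(k)$, and $y'(k)$ between $0$ and $y(k)$;
\item $y'(j)=0$ and $y'(j+1)=y(j+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix of $aI+B$ is bidiagonal with non-negative entries, so all its minors are non-negative. By the Cauchy--Binet formula the same is true of $A$.

Let $\mathcal C$ be the set of real sequences $u$ such that, for every $k$, $u(k)$ is a non-negative multiple of $x(k)$ and $(Au)(k)$ is a non-negative multiple of $y(k)$. This is a finite-dimensional polyhedral cone that contains no line. Hence $x$ is a finite sum of non-zero vectors $u$ lying on extreme rays of $\mathcal C$. We claim that each of them satisfies
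\begin{equation}\label{eq-claim}
(Au)(j)\,(Au)(j+1)=0.
\end{equation}
It then suffices to take for $x'$ the sum of those $u$ for which $(Au)(j)=0$.

Let $P$ be the support of $u$ and $Z$ the zero set of $Au$. If $u'$ is supported in $P$ and $Au'$ vanishes on $Z$, then $u\pm\eps u'\in\mathcal C$ for small $\eps$, so $u'$ is a multiple of $u$. The submatrix of $A$ with rows in $Z$ and columns in $P$ therefore has rank $|P|-1$. Choose $|P|-1$ independent rows of it, indexed by $Z_0\subset Z$.

For a row vector $\rho\in\RR^P$ let $\Delta(\rho)$ be the determinant whose first row is $\rho$ and whose other rows are the chosen ones, in increasing order. The linear forms $\Delta$ and $\rho\mapsto\sum_{i\in P}\rho_iu(i)$ have the same kernel. So there is some $c\neq0$ with
\[
(Au)(l)=c\,\Delta\big((A_{l,i})_{i\in P}\big),\quad l\in\ZZ.
\]
If \eqref{eq-claim} fails then $j,j+1\notin Z_0$. For $l=j$ and $l=j+1$ the same number of row exchanges then turns this determinant into a minor of $A$. Thus $(Au)(j)$ and $(Au)(j+1)$ have the same sign, which contradicts $u\in\mathcal C$.
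\end{proof}

On any tree, let $D_t$ be the isometry that multiplies the coordinates in $\gen_k$ by $e^{ikt}$. Then
\begin{equation}\label{eq-circ}
D_{-t}BD_t=e^{it}B.
\end{equation}
For real scalars we only use this with $t\in\{0,\pi\}$.

\begin{proposition}\label{p-line}
Let $X=\ell^p(\ZZ,\mu)$ or $c_0(\ZZ,\mu)$, and let $a\in\KK$. If $T=aI+B$ is hypercyclic on $X$, then it is weakly mixing.
\end{proposition}

\begin{proof}
By \eqref{eq-circ}, $T$ is similar to a unimodular multiple of $|a|I+B$. Such a factor affects the hypercyclicity of neither $T$ nor $T\oplus T$, so we may assume that $a\geq0$.

Fix $m\in\ZZ$. By Lemma \ref{l-att}(c) there are $x_k\to e_m$ and an increasing sequence $\bn$ such that $T^{n_k}x_k\to e_m-e_{m-1}=(I-B)e_m$. We may take the $x_k$ finitely supported and, since $T$ has a real matrix, real. For large $k$, Lemma \ref{l-split} applies with $j=m-1$ and gives vectors $x_k'$. By (i), after passing to a subsequence, $x_k'\to\alpha_me_m$ for some $\alpha_m\in[0,1]$. By (i) and (ii), $T^{n_k}x_k'\to e_m$. Thus
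\[
(e_m,(I-B)e_m)\in G(\bn)\quad\text{and}\quad(\alpha_me_m,e_m)\in G(\bn).
\]
Put $Q_\alpha=I-\alpha(I-B)$. Applying $I-B$ to both components of the second pair and subtracting the result from the first, we get $(Q_{\alpha_m}e_m,0)\in G(\bn)$. Applying $Q_{\alpha_m}$ to the second pair we then get $(0,Q_{\alpha_m}e_m)\in G(\bn)$. By invariance under $B\oplus B$, the set
\[
\{(Q_{\alpha_m}e_l,0),\ (0,Q_{\alpha_m}e_l):l\leq m\}
\]
is attainable.

Now let $m\to\infty$ along a sequence for which $\alpha_m$ converges, to $\alpha$ say. By Lemma \ref{l-att}, $Q_\alpha(X)\times Q_\alpha(X)$ is attainable. But $Q_\alpha$ is a non-zero polynomial in $T$ of degree at most one, and $T^*$ has no eigenvalues. So $Q_\alpha$ has dense range, and $X\times X$ is attainable.
\end{proof}

The next lemma takes us from $\ZZ$ to arbitrary trees.

\begin{lemma}\label{l-lift}
Let $A$ be a bounded operator on a separable Banach space $X$. Let $\cN$ be a subspace such that $A(\cN)=\cN$ and each element of $\cN$ is annihilated by a power of $A$. Suppose that $T=aI+A$ is hypercyclic, and that either $\overline\cN=X$ or $T$ induces a weakly mixing operator on $X/\overline\cN$. Then $T$ is weakly mixing.
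\end{lemma}

\begin{proof}
Let $x$ be a hypercyclic vector and $m\geq0$, and choose $\bn$ with $T^{n_k}x\to T^mx$. By Lemma \ref{l-att}(a), $G(\bn)$ contains the graph of $T^m$. We claim that it also contains $\cN\times\cN$.

If $|a|=1$, this follows from Theorem \ref{t-GS} applied on $\overline\cN$. Otherwise, note that each $f\in\cN$ lies in a finite-dimensional $T$-invariant subspace of $\cN$ on which $T-aI$ is nilpotent. Hence $\cN\times\{0\}\subset G(\bn)$ if $|a|<1$, and $\{0\}\times\cN\subset G(\bn)$ if $|a|>1$. Since $T^m(\cN)=\cN$ and $G(\bn)$ contains the graph of $T^m$, the claim follows in both cases.

The pairs $(x,T^mx)$ considered above are dense in $X\times X$. By Lemma \ref{l-att}(b), $\{w\}\cup(\cN\times\cN)$ is therefore attainable for every $w\in X\times X$. If $\overline\cN=X$ we are done. If not, choose $w$ whose image in $(X/\overline\cN)^2$ has a dense orbit. A space $G(\bn)$ that contains $w$ and $\cN\times\cN$ is closed, contains $\overline\cN\times\overline\cN$, and has dense image in the quotient. So it is $X\times X$.
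\end{proof}

We now put the weights on the operator. For $T=aI+B_\lambda$ and $g\in\ell^{p^*}(V)$ we have
\[
(T^{*n}g)(u)=\sum_{j=0}^n\binom nja^{n-j}\,\lambda(\prt^j(u)\to u)\,g(\prt^j(u)),
\]
where terms with non-existent ancestors are omitted. Let
\[
\|g\|_{(n)}=\big(\|g\|_{p^*}^{p^*}+\|T^{*n}g\|_{p^*}^{p^*}\big)^{1/p^*},
\]
to be read as a maximum if $p^*=\infty$, and define, with $\inf\varnothing=\infty$,
\[
c_n(v)=\inf\{\|g\|_{(n)}:g(v)=1\},\qquad d_n(v)=\inf\{\|g\|_{(n)}:(T^{*n}g)(v)=1\}.
\]

\begin{theorem}\label{t-main}
Let $V$ be a rooted or unrooted directed tree, let $B_\lambda$ be a weighted backward shift on $X=\ell^p(V)$, $1\leq p<\infty$, or $X=c_0(V)$, and let $a\in\KK$.

{\rm (a)} The following assertions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $aI+B_\lambda$ is hypercyclic;
\item $aI+B_\lambda$ is weakly mixing;
\item along some increasing sequence $(n_k)_k$ we have $c_{n_k}(v)\to\infty$ and $d_{n_k}(v)\to\infty$ for all $v\in V$.
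\end{enumerate}

{\rm (b)} $aI+B_\lambda$ is mixing if and only if $c_n(v)\to\infty$ and $d_n(v)\to\infty$ for all $v\in V$.
\end{theorem}

\begin{proof}
Give $X\times X$ the $\ell^p$-sum norm, or the maximum norm for $c_0$. The annihilator of the graph of $T^n$ consists of the pairs $(-T^{*n}g,g)$. By the Hahn--Banach theorem,
\[
\dist((0,e_v),\graph T^n)=\frac1{c_n(v)},\qquad\dist((e_v,0),\graph T^n)=\frac1{d_n(v)}.
\]
Lemma \ref{l-att} now gives (b) and the equivalence of (ii) and (iii).

It remains to show that (i) implies (ii). We pass to $T=aI+B$ on the weighted space, again called $X$. By Lemmas \ref{l-collapse}(a) and \ref{l-lift} we may assume that $Y=X/\overline\cN\neq\{0\}$, so that $V$ is unrooted, and we need only show that the induced operator $T_Y$ is weakly mixing. Note that $T_Y$ is hypercyclic.

If all $W_k$ are finite, we apply Lemma \ref{l-collapse}(c) and Proposition \ref{p-line}. If some $W_k$ is infinite, let $\cN'\subset Y$ be the image of the finitely supported sequences. It is dense, the induced shift maps it onto itself, and by Lemma \ref{l-collapse}(b) each of its elements is annihilated by a power of that shift. So Lemma \ref{l-lift} applies to $Y$ and $\cN'$.
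\end{proof}

\begin{remark}
Let $a=0$. Since the sets $\Chi^n(v)$, $v\in V$, are disjoint, $\|\cdot\|_{(n)}$ is a weighted $\ell^{p^*}$-norm. The two infima are therefore attained at multiples of $e_v$ and $e_w$, where $w=\prt^n(v)$. For $p^*<\infty$ this gives
\[
c_n(v)^{p^*}=1+\sum_{u\in\Chi^n(v)}|\lambda(v\to u)|^{p^*},\qquad
d_n(v)^{p^*}=\frac{1+\sum_{u\in\Chi^n(w)}|\lambda(w\to u)|^{p^*}}{|\lambda(w\to v)|^{p^*}},
\]
with $d_n(v)=\infty$ if $w$ does not exist, and similarly for $p^*=\infty$. Thus we recover \cite[Theorems 4.4 and 5.3]{GrPa}.
\end{remark}

A different argument covers many other functions of a shift, for example $e^{B_\lambda}$.

\begin{proposition}\label{p-zerofree}
Let $\KK=\CC$, and let $\varphi$ be a non-constant entire function without zeros in $\sigma(B_\lambda)\setminus\{0\}$. Then Theorem \ref{t-main} also holds for $T=\varphi(B_\lambda)$, with $c_n$ and $d_n$ defined by this operator.
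\end{proposition}

\begin{proof}
Only (i) $\Rightarrow$ (ii) needs a proof, and we again work with $B$. Write $\varphi(z)=z^m\psi(z)$ with $\psi(0)\neq0$. Then $\psi(B)$ is invertible. Put $C=mI+B\psi'(B)\psi(B)^{-1}$. By \eqref{eq-circ}, $T^nD_{t/n}=D_{t/n}K_nT^n$, where
\[
K_n=e^{imt}\big(\psi(e^{it/n}B)\psi(B)^{-1}\big)^n\to e^{itC}
\]
in norm, while $D_{t/n}\to I$ strongly. So $(x,y)\in G(\bn)$ implies $(x,e^{itC}y)\in G(\bn)$ for all real $t$, and differentiation gives $(0,Cy)\in G(\bn)$.

If $T$ is hypercyclic then, as in Lemma \ref{l-lift}, some $G(\bn)$ contains the graph of $I$, and hence also $\{0\}\times C(X)$. Since $m\psi+z\psi'\not\equiv0$, the operator $C$ is the product of an invertible operator and finitely many factors $B-cI$. These have dense range, because an eigenvector of $B^*$ would be one of $T^*$. Thus $G(\bn)=X\times X$.
\end{proof}

\section{Dynamics of $I+B_\lambda$ - a logarithmic criterion}

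In this section $V$ is unrooted. We start with $B$ on $X=\ell^p(V,\mu)$ or $c_0(V,\mu)$, and we compare the numbers $W_k$ with those of a regular bilateral shift.

A sequence $(r_n)_{n\geq1}$ of positive numbers is a \emph{gauge} for $B$ if
\begin{equation}\label{eq-gauge}
\kappa:=\limsup_{n\to\infty}n\Big|\log\frac{r_{n+1}}{r_n}\Big|<\frac12,\qquad\limsup_{n\to\infty}r_n<2\cos(\pi\kappa),
\end{equation}
and if there is a constant $C$ such that
\begin{equation}\label{eq-dom}
\|Bf\|\leq Cr_{|k|}\|f\|\quad\text{for all $f\in X$ supported in $\gen_k$, $k\neq0$.}
\end{equation}
Condition \eqref{eq-dom} is automatic if $\inf_nr_n>0$. In particular, every constant $r\in(0,2)$ is a gauge for every shift. We put
\[
R_0=1,\qquad R_n=r_1\cdots r_n,\qquad R_{-n}=1/R_n\quad(n\geq1).
\]

A \emph{unit flow} is a function $\theta:V\to[0,1]$ that has sum $1$ over each generation and satisfies $\theta(v)=\sum_{u\in\Chi(v)}\theta(u)$ for all $v$. We also require that $\theta_k:=\theta\chi_{\gen_k}\in X$ for all $k$. An example is the indicator function of a two-sided infinite branch.

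\begin{theorem}\label{t-log}
Let $V$ be an unrooted directed tree, let $X=\ell^p(V,\mu)$, $1\leq p<\infty$, or $X=c_0(V,\mu)$, and let $(r_n)_n$ be a gauge for $B$.

{\rm (a)} If $I+B$ is hypercyclic, then
\begin{equation}\label{eq-log}
\sum_{k\in\ZZ}\frac{\log^+(W_k/R_k)}{1+k^2}=\infty.
\end{equation}

{\rm (b)} Suppose that some unit flow satisfies
\begin{equation}\label{eq-flow}
\sum_{k\in\ZZ}\frac{\log^+(R_k\|\theta_k\|)}{1+k^2}<\infty.
\end{equation}
Then $I+B$ is hypercyclic if and only if it is mixing, and if and only if \eqref{eq-log} holds.
\end{theorem}

The strategy is that of the Godefroy--Shapiro criterion \cite{GoSh91} and its local spectral version \cite{FMM02}. Eigenvectors, which need not exist, are replaced by sequences of values of entire functions of small type. Domar \cite{Dom97} used such functions to construct invariant subspaces of bilateral shifts.

Write $\mathcal I(H)=\int_\RR H(x)(1+x^2)^{-1}\,dx$. We need three classical theorems. In the first two, $H:\RR\to[0,\infty)$ is a Lipschitz function.
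\begin{enumerate}
\item[(BM)] If $\mathcal I(H)<\infty$, then for every $\eps>0$ there is an entire function $F\not\equiv0$ of exponential type at most $\eps$ with $|F|\leq e^{-H}$ on $\RR$ (Beurling and Malliavin \cite{BeMa62}).
\item[(dB)] If $\mathcal I(H)=\infty$, and $\nu$ is a complex measure on $\RR$ with $\int e^H\,d|\nu|<\infty$ whose Fourier transform vanishes on an interval, then $\nu=0$ (de Branges \cite[Theorem 63]{dB68}; see also \cite[Chapter VII]{Koo88}).
\item[(H)] If $w$ is a continuous subharmonic function on $\CC$, then there is an entire function $F\not\equiv0$ such that $|F|^2e^{-2w}(1+|z|^2)^{-3}$ is integrable over $\CC$ (see H\"ormander \cite[Theorem 4.4.4]{Hor90}).
\end{enumerate}

Since $B$ need not be invertible, our sequences satisfy only one-sided Lipschitz conditions. The following variant of a familiar regularization shows that this is enough.

\begin{lemma}\label{l-reg}
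Let $u:\ZZ\to[0,\infty]$ and $C>0$. Suppose that $u(k)\leq u(k-1)+C$ for all $k$, or that $u(k-1)\leq u(k)+C$ for all $k$.

{\rm (a)} If $\sum_ku(k)/(1+k^2)<\infty$, then for every $\eps>0$ there is an $\eps$-Lipschitz function $H\geq0$ with $H\geq u$ on $\ZZ$ and $\mathcal I(H)<\infty$.

{\rm (b)} Otherwise there is a Lipschitz function $H\geq0$ with $H\leq u$ on $\ZZ$ and $\mathcal I(H)=\infty$.
\end{lemma}

\begin{proof}
By symmetry we may assume the first inequality, and we may assume that $u\not\equiv\infty$. Then $h(x)=\inf_{l\in\ZZ}(u(l)+C|x-l|)$ is a non-negative $C$-Lipschitz minorant of $u$. For Lipschitz functions the sum and the integral converge together. So both parts follow if we derive the conclusion of (a) from the assumption $\mathcal I(h)<\infty$.

This assumption and the Lipschitz condition imply $h(x)=o(|x|)$. For $0<\eps\leq4C$ we can therefore define the $\eps$-Lipschitz function
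\[
H(y)=\max_{x\in\RR}\big(8h(x)-\eps|y-x|\big)\geq8h(y).
\]
Let $0\leq t\leq u(k)$ be finite and $x=k-t/(4C)$. An integer $l$ either lies in $[k-t/(2C),k]$, where $u(l)\geq t/2$, or satisfies $C|x-l|\geq t/4$. Hence $h(x)\geq t/4$ and $H(k)\geq t$. Thus $H\geq u$ on $\ZZ$.

Let $J$ be a component of the open set $\{H>8h\}$, and let $y\in J$. The maximum defining $H(y)$ is attained at a point where $H=8h$, and $H$ has slope $\pm\eps$ between that point and $y$. So
\[
0\leq H(y)=8h(\gamma)-\eps|y-\gamma|
\]
for some finite endpoint $\gamma$ of $J$. It follows that $J$ is bounded. Moreover, if $b$ is the larger value of $8h$ at the endpoints, then $H\leq b$ on $J$ and $|J|\leq2b/\eps$. On the other hand, $8h\geq b/2$ on a subinterval of $J$ of length $\min(|J|,b/(16C))\geq\eps|J|/(32C)$. Therefore $\int_JH\leq C'\int_Jh$ with $C'$ independent of $J$. Since $|J|\leq2b/\eps$ and $h(x)=o(|x|)$, the function $1+x^2$ varies on each $J$ by a uniformly bounded factor. Hence $\mathcal I(H)<\infty$.
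\end{proof}

Let $B_0$ denote the backward shift on $\CC^\ZZ$, so that $(B_0x)_k=x_{k+1}$.

\begin{proposition}\label{p-packet}
Let $(r_n)_n$ satisfy \eqref{eq-gauge}, and let $u$ be as in Lemma \ref{l-reg}{\rm(a)}. Put
\[
A_k=\frac{R_ke^{-u(k)}}{1+k^2},\qquad\|x\|_A=\sup_{k\in\ZZ}\frac{|x_k|}{A_k}.
\]
Then there are $\delta>0$ and a complex sequence $x=(x_k)_{k\in\ZZ}$ without zero terms such that the following holds for the sequences $x^\eta=(\eta^kx_k)_k$, $|\eta|=1$.
\begin{enumerate}[{\rm (i)}]
\item If $|\eta+1|<\delta$, then the norms $\|(I+B_0)^nx^\eta\|_A$, $n\geq0$, are finite and tend to $0$.
\item If $|\eta-1|<\delta$, then there are sequences $y^{(n)}$, with $y^{(0)}=x^\eta$ and $(I+B_0)y^{(n+1)}=y^{(n)}$, whose norms $\|y^{(n)}\|_A$ are finite and tend to $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: an entire function that follows the gauge.} Functions of this kind go back to \cite{Dom97}; we give a construction that provides the estimate we need.

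Choose $\kappa'\in(\kappa,\frac12)$ and $r'>\limsup_nr_n$ with $r'<2\cos(\pi\kappa')$. Making $(r_n)_n$ constant on a long initial segment changes the $R_k$ by bounded factors only. So we may assume that $r_n\leq r'$ and $(n+1)|\log(r_{n+1}/r_n)|\leq\kappa'$ for all $n$.

Let $s$ be the even continuous function that is constant on $[0,1]$, takes the value $\log r_n$ at $n\geq1$, and is affine in between. Then $s\leq\log r'$, $|ts'(t)|\leq\kappa'$ and $s(t)=O(\log(2+|t|))$. The odd function $h(t)=\int_0^ts$ satisfies
\[
h(k)=\log R_k+O(\log(2+|k|)),\quad k\in\ZZ.
\]
For $\im z>0$ define
\[
\Psi(z)=s(0)+\frac1{\pi i}\int_1^\infty s'(t)\log\frac{t+z}{t-z}\,dt.
\]
This function is holomorphic and extends continuously to $\RR$. Since $\frac1\pi\arg\frac{t+z}{t-z}$ is the harmonic measure of $\RR\setminus[-t,t]$, the real part of $\Psi$ is the Poisson integral of $s$; in particular it is $O(\log(2+|z|))$. Moreover,
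\[
|\im\Psi(z)|\leq\frac{\kappa'}\pi\int_0^\infty\log\Big|\frac{t+|z|}{t-|z|}\Big|\frac{dt}t=\frac{\pi\kappa'}2.
\]
Put $w(z)=w(\bar z)=\re\int_0^z\Psi+\frac{\pi\kappa'}2\im z$ for $\im z\geq0$. Then $w=h$ on $\RR$, $w$ is harmonic off $\RR$, and its vertical derivative in the upper half-plane lies in $[0,\pi\kappa']$. Its distributional Laplacian is therefore a positive measure on $\RR$. So $w$ is subharmonic, and
\[
w(z)\leq h(\re z)+\pi\kappa'|\im z|.
\]
Let $F_0$ be given by (H). Since $|\nabla w(z)|=O(\log(2+|z|))$, the mean value inequality on discs of radius $1$ shows that $|F_0|e^{-w}$ grows at most polynomially. As $h'\leq\log r'$, there are constants $C,M$ such that
\[
|F_0(k+z)|\leq C(1+|k|)^M(1+|z|)^MR_k\,(r')^{\re z}e^{\pi\kappa'|\im z|},\quad k\in\ZZ,\ \re z\geq0.
\]

\emph{Step 2: a multiplier.} Choose $\eps>0$ so small that $r=r'e^{2\eps}$ and $\tau=\pi\kappa'+3\eps$ satisfy $\tau<\pi/2$ and $r<2\cos\tau$. By Lemma \ref{l-reg}, the sequence $u(k)+(M+2)\log(1+|k|)$ has an $\eps$-Lipschitz majorant $H\geq0$ with $\mathcal I(H)<\infty$. By (BM) there is an entire function $F_1\not\equiv0$ of type at most $\eps$ with $|F_1|\leq e^{-2H}$ on $\RR$.

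Seen from $z$, the interval with centre $\re z$ and radius $|\im z|$ has harmonic measure $\frac12$, and on it $H\geq H(\re z)-\eps|\im z|$. The Poisson inequality for functions of exponential type thus gives
\[
\log|F_1(z)|\leq-H(\re z)+2\eps|\im z|.
\]
Consequently $F=F_0F_1$ satisfies, with a new constant $C$,
\[
|F(k+z)|\leq CA_k\,r^{\re z}e^{\tau|\im z|},\quad k\in\ZZ,\ \re z\geq0.
\]
As $F$ has only countably many zeros, there is some $\sigma\geq1$ such that $x_k:=F(k+\sigma)\neq0$ for all $k\in\ZZ$.

\emph{Step 3: an integral representation.} Choose $\rho>r$ and $\beta\in(\tau,\pi/2)$ with $\rho<2\cos\beta$, and let
\[
\Sigma=\{te^{i\phi}:0\leq t\leq\rho,\ |\phi|\leq\beta\}.
\]
Consider the Laplace transform
\[
\mathcal L_k(\omega)=\int_0^\infty F(k+\sigma-1+z)e^{-\omega z}\,dz,\quad\re\omega>\log r.
\]
By turning the ray of integration to either half of the imaginary axis, we continue $\mathcal L_k$ holomorphically to the complement of the half-strip $\Pi=\{\re\omega\leq\log r,\ |\im\omega|\leq\tau\}$. There it satisfies $|\mathcal L_k(\omega)|\leq CA_k/\dist(\omega,\Pi)$, with $C$ independent of $k$.

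In the inversion formula at the point $j+1$, $j\geq0$, we may therefore bend the line $\re\omega=\log\rho$ into the boundary of the half-strip $\{\re\omega\leq\log\rho,\ |\im\omega|\leq\beta\}$. The substitution $\zeta=e^\omega$ gives
\[
x_{k+j}=\int_{\partial\Sigma}\zeta^j\,d\nu_k(\zeta),\quad j\geq0,\qquad\text{where }d\nu_k(\zeta)=\frac{\mathcal L_k(\log\zeta)}{2\pi i}\,d\zeta.
\]
Note that $|d\nu_k|\leq CA_k|d\zeta|$. The identity $\int\psi\,d\nu_{k+1}=\int\zeta\psi\,d\nu_k$ holds for polynomials $\psi$, hence by Runge's theorem for all $\psi$ holomorphic near $\Sigma$.

We now have
\[
((I+B_0)^nx^\eta)_k=\eta^k\int_{\partial\Sigma}(1+\eta\zeta)^n\,d\nu_k(\zeta).
\]
For $t>0$, $|1-te^{i\phi}|<1$ if and only if $t<2\cos\phi$. So, for $\eta$ close to $-1$, we have $|1+\eta\zeta|<1$ on $\Sigma\setminus\{0\}$, and (i) follows by dominated convergence. For $\eta$ close to $1$ we have $|1+\eta\zeta|>1$ on $\Sigma\setminus\{0\}$, and (ii) holds with
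\[
y^{(n)}_k=\eta^k\int_{\partial\Sigma}(1+\eta\zeta)^{-n}\,d\nu_k(\zeta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-log}]
Let $T=I+B$ and $u_0(k)=\log^+(W_k/R_k)$. For finitely supported $f$ with support in $\gen_k$ we have $\langle f,\chi_{\gen_k}\rangle=\langle Bf,\chi_{\gen_{k-1}}\rangle$. So \eqref{eq-dom} gives $W_k\leq Cr_{|k|}W_{k-1}$ for $k\neq0$. Since $R_k/R_{k-1}$ is comparable to $r_{|k|}$, the sequence $u_0$ satisfies the hypothesis of Lemma \ref{l-reg}.

(a) Suppose that \eqref{eq-log} fails. Apply Proposition \ref{p-packet} with $u(k)=u_0(-k)$. The functionals $g_k=\chi_{\gen_{-k}}$ satisfy $B^*g_k=g_{k-1}$ and $A_k\|g_k\|\leq(1+k^2)^{-1}$. Hence $g=\sum_k(-1)^kx_kg_k$ is a non-zero functional, and by (i) with $\eta=-1$ we have
\[
T^{*n}g=\sum_k((I+B_0)^nx^\eta)_k\,g_k\to0.
\]
If $\KK=\RR$ we replace $g$ by its real or imaginary part, whichever is non-zero. Then $\langle T^nf,g\rangle\to0$ for every $f\in X$, so $T$ is not hypercyclic.

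(b) In view of (a) it suffices to show that \eqref{eq-log} implies mixing. We may assume that $\KK=\CC$, since the real case follows by taking real parts. We have $B\theta_k=\theta_{k-1}$. By \eqref{eq-dom} and \eqref{eq-flow}, Proposition \ref{p-packet} therefore applies to $u(k)=\log^+(R_k\|\theta_k\|)$. Since $A_k\|\theta_k\|\leq(1+k^2)^{-1}$, the map $Jy=\sum_ky_k\theta_k$ is bounded from the norm $\|\cdot\|_A$ to $X$, and $BJy=JB_0y$.

Let $G$ be the space $G(\bn)$ for the full sequence, and consider the closed subspaces
\[
X_-=\{f:(f,0)\in G\},\qquad X_+=\{f:(0,f)\in G\}.
\]
Both contain $\cN$, by Theorem \ref{t-GS} applied on $\overline\cN$. By Proposition \ref{p-packet}, $X_\pm$ also contains $Jx^\eta$ for all $\eta$ in an arc around $\pm1$.

Let $g\in X^*$ annihilate one of these two subspaces. By Lemma \ref{l-collapse}(b), $g$ has a constant value $\gamma_k$ on $\gen_k$. Then $\gamma_k=\langle\theta_k,g\rangle$, so that
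\[
\sum_{k\in\ZZ}x_k\gamma_k\eta^k=\langle Jx^\eta,g\rangle=0
\]
on an arc. Moreover $|\gamma_k|\leq\|g\|\min(\|\theta_k\|,1/W_k)$, whence
\[
|x_k\gamma_k|\leq C\,\frac{\min(1,R_k/W_k)}{1+k^2}=C\,\frac{e^{-u_0(k)}}{1+k^2}.
\]
By \eqref{eq-log} and Lemma \ref{l-reg}(b), $u_0$ has a Lipschitz minorant $H\geq0$ with $\mathcal I(H)=\infty$. Thus (dB) applies to the measure with mass $x_k\gamma_k$ at $k$, and all these masses vanish. As $x_k\neq0$, we get $g=0$. Hence $X_-=X_+=X$, and $T$ is mixing by Lemma \ref{l-att}(c).
\end{proof}

We return to weighted shifts on unweighted spaces. On $\ZZ$ the criterion does not depend on the space.

\begin{corollary}\label{c-Z}
Let $B_\lambda$ be a weighted backward shift on $\ell^p(\ZZ)$, $1\leq p<\infty$, or $c_0(\ZZ)$. Let $(r_n)_n$ satisfy \eqref{eq-gauge} and $\lambda_k=O(r_{|k|})$. Suppose that the positive part or the negative part of the series $\sum_{k\in\ZZ}\log(W_k/R_k)/(1+k^2)$ converges. Then $I+B_\lambda$ is hypercyclic if and only if
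\begin{equation}\label{eq-Z}
\sum_{k=1}^\infty\frac1{1+k^2}\log\Big|\frac{\lambda_1\lambda_2\cdots\lambda_k}{\lambda_0\lambda_{-1}\cdots\lambda_{1-k}}\Big|=+\infty,
\end{equation}
and it is then mixing.
\end{corollary}

\begin{proof}
Since $R_kR_{-k}=1$, the two series in the statement have the same sum. If the positive part converges, then \eqref{eq-Z} fails and Theorem \ref{t-log}(a) excludes hypercyclicity. Otherwise \eqref{eq-log} and \eqref{eq-Z} hold and the negative part converges. The latter is \eqref{eq-flow}, because $\|\theta_k\|=1/W_k$ for $\theta\equiv1$.
\end{proof}

\begin{example}
Let $s>0$ and $b_n=1+(\log(n+1))^{-s}$ for $n\geq1$, so that $\log(b_1\cdots b_k)\sim k/(\log k)^s$.

(a) Let $\lambda_n=b_n$ and $\lambda_{1-n}=1/b_n$. Then $B_\lambda$ is mixing, and even chaotic, for every $s$. Taking $r_n=1$ we see that $I+B_\lambda$ is hypercyclic if and only if $s\leq1$.

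(b) Let $\lambda_n=r_nb_n$ and $\lambda_{1-n}=r_n$, where $r_n=r\in(0,2)$, or $r_n=n^{-\kappa}$ with $0<\kappa<\frac12$. Now $B_\lambda$ is never hypercyclic, and in the second case it is compact. Again $I+B_\lambda$ is hypercyclic if and only if $s\leq1$.
\end{example}

For the Rolewicz operators $\lambda B$ we obtain a complete answer on every tree.

\begin{corollary}\label{c-rol}
Let $V$ be an unrooted directed tree and $\lambda\in\KK\setminus\{0\}$.

{\rm (a)} $I+\lambda B$ is not hypercyclic on $\ell^1(V)$.

{\rm (b)} Let $\lambda B$ be bounded on $\ell^p(V)$, $1<p<\infty$, or on $c_0(V)$. If $V$ has no free left end, then $I+\lambda B$ is mixing. If $V$ has a free left end, then $I+\lambda B$ is hypercyclic if and only if
\[
|\lambda|<2\quad\text{and}\quad\sum_{k=1}^\infty\frac{\log|\gen_k|}{k^2}=\infty,
\]
and it is then mixing.
\end{corollary}

\begin{proof}
(a) The constant sequence $1\in\ell^\infty(V)$ is an eigenvector of the adjoint.

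(b) Here $W_k=|\lambda|^k|\gen_k|^{1/p^*}$. Without a free left end all generations are infinite. Then $\cN$ is dense by Lemma \ref{l-collapse}(b), and Theorem \ref{t-GS} applies.

Let $V$ have a free left end. Boundedness forces the outdegrees to be bounded, so all generations are finite. If $|\lambda|<2$, we apply Theorem \ref{t-log} with $r_n=|\lambda|$; the flow along any branch satisfies $R_k\|\theta_k\|=1$.

If $|\lambda|\geq2$, choose $v$ such that its generation and all earlier ones are singletons. On the space of elements of $\ell^{p^*}(V)$ supported in $\{\prt^j(v):j\geq0\}$, let $U$ be the isometry given by $Ue_w=e_{\prt(w)}$. There $B^*U=I$, so $-\sum_{j\geq1}(-\lambda)^{-j}U^j$ is a right inverse of $I+\lambda B^*$. It maps this space into itself and has norm at most $1/(|\lambda|-1)\leq1$. Hence $d_n(v)\leq2$ for all $n$, and Theorem \ref{t-main} excludes hypercyclicity.
\end{proof}

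\section{Dynamics of $I+B_\lambda$ - rapidly decreasing weights}

For weights on $\ZZ$ that decrease like $e^{-|k|}$, or like $e^{-(\log|k|)^3}$, logarithmic sums no longer decide the matter. Condition \eqref{eq-super} below is a form of Salas' characterization of supercyclicity of $B_\lambda$, see \cite{Sal99} and \cite{Shk07}.

\begin{theorem}\label{t-fast}
Let $\lambda$ be a weight on $\ZZ$ such that, for both choices of sign,
\begin{equation}\label{eq-fast}
\frac k{\log k}\log\Big|\frac{\lambda_{\pm k}}{\lambda_{\pm(k+1)}}\Big|\to\infty\quad\text{as }k\to\infty.
\end{equation}
Then $I+B_\lambda$ is hypercyclic on $\ell^p(\ZZ)$, $1\leq p<\infty$, or on $c_0(\ZZ)$ if and only if
\begin{equation}\label{eq-super}
\sup_{j\in\ZZ}W_jW_{m-j}=\infty\quad\text{for every }m\in\ZZ.
\end{equation}
\end{theorem}

\begin{proof}
We work with $T=I+B$ on the weighted space $X$, in which $\|e_k\|=1/W_k$. By \eqref{eq-fast}, $\lambda_k$ tends to $0$ faster than any power of $1/|k|$.

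\emph{Necessity.} Suppose that $(W_jW_{m-1-j})_j$ is bounded for some $m$. Then $W_jW_{m-j}=|\lambda_j|W_{j-1}W_{m-j}$ is summable. So $b(f,g)=\sum_jf(j)g(m-j)$ is a continuous bilinear form on $X$, and $b(Tf,g)=b(f,Tg)$. It follows that $b(y,x')=b(x,y')$ for any two points $(x,y),(x',y')$ of a space $G(\bn)$. This fails for $(0,e_0)$ and $(e_m,0)$. Hence $T$ is not weakly mixing, and by Proposition \ref{p-line} it is not hypercyclic.

\emph{Sufficiency.} We show that $\{(e_0,0),(0,e_0)\}$ is attainable. As the hypotheses are invariant under translation, the same then holds with any $e_m$ in place of $e_0$. Applying powers of $B$ and letting $m\to\infty$, we conclude from Lemma \ref{l-att} that $T$ is weakly mixing.

Identify $e_{-k}$ with $z^k$, so that $T$ is multiplication by $1+z$, and put $\omega(k)=\|z^k\|=1/W_{-k}$. We use the classical Pad\'e approximants of $(1+z)^n$.

\emph{Step 1: the approximants.} Let $L\geq2$, $n\geq L^2$, $\{M,N\}=\{L-1,L\}$ and $K=2L-1$. If $Q=\sum_kQ_kz^k$ has degree at most $N$, then the $k$-th coefficient of $(1+z)^nQ$ is $\binom{n+N}k$ times a polynomial in $k$ of degree at most $N$, as one checks on monomials. By counting dimensions, every such polynomial occurs. So we can choose $Q$ in such a way that $(1+z)^nQ=\sum_ky_kz^k$ with
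\[
y_k=\binom{n+N}k\prod_{l=M+1}^K\frac{l-k}l,\quad k\geq0.
\]
With $P=\sum_{k\leq M}y_kz^k$ we have $(1+z)^{-n}P=Q+O(z^{K+1})$. As before, the $k$-th coefficient of the left-hand side is $\binom{M-n}k$ times a polynomial in $k$ of degree at most $M$. This polynomial equals $1$ at $0$ and vanishes at $N+1,\ldots,K$. Hence
\[
Q_k=\binom{M-n}k\prod_{l=N+1}^K\frac{l-k}l,\quad0\leq k\leq K.
\]

Since $n\geq L^2$, we have $\binom{n+N}k\leq en^k/k!$ for all $k$. For $k\leq L$ both $\binom{n+N}k$ and $|\binom{M-n}k|$ are comparable to $n^k/k!$, with absolute constants. Thus
\[
|y_k|\asymp n^k\binom Mk\frac{(K-k)!}{K!},\qquad|Q_k|\asymp n^k\binom Nk\frac{(K-k)!}{K!},\quad0\leq k\leq L.
\]
Exactly one of $Q_L$ and $y_L$ is non-zero. Call it $c$; then $|c|\asymp n^L(L-1)!/K!$.

Let $d=((2L)!/L!)^{1/L}\in[L,2L]$. Since $L(L+1)\cdots(L+i-1)\leq d^i$ for $i\leq L$, we obtain
\[
|Q_{L-i}|+|y_{L-i}|\leq C|c|\binom Li\Big(\frac dn\Big)^i,\quad1\leq i\leq L.
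\]
Next, $y_k=0$ for $L<k<2L$. Finally, as $(N+i)!\,M!\leq(L+i)!\,(L-1)!$, we have
\[
|y_{2L+i}|\leq\frac{e\,n^{2L+i}}{(2L+i)!}\cdot\frac{(N+i)!\,M!}{i!\,K!}\leq C|c|\,\frac{n^{L+i}}{d^L},\quad i\geq0.
\]
Here $C$ is an absolute constant. The pair $c^{-1}z^{-L}(Q,(1+z)^nQ)$ lies in the graph of $T^n$. Using both choices of $(M,N)$, we see that the distances of $(e_0,0)$ and of $(0,e_0)$ from this graph are at most
\begin{equation}\label{eq-error}
C\sum_{i=1}^L\binom Li\Big(\frac dn\Big)^i\omega(-i)+C\Big(\frac nd\Big)^L\sum_{i\geq0}n^i\omega(L+i).
\end{equation}

\emph{Step 2: the choice of $L$ and $n$.} Changing finitely many weights leads to an equivalent norm. So we may assume that $(|\lambda_k|)_{k\geq0}$ and $(|\lambda_{-k}|)_{k\geq0}$ are strictly decreasing. By \eqref{eq-fast} we then have, for large $L$,
\begin{equation}\label{eq-convex}
\log\Big|\frac{\lambda_{\pm j}}{\lambda_{\pm(j+1)}}\Big|\geq\frac{8\log L}L,\quad0\leq j<L.
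\end{equation}
By \eqref{eq-super} with $m=1$ there are arbitrarily large $L$ with $W_LW_{1-L}\geq1$. For these $L$,
\begin{equation}\label{eq-prod}
\omega(L)\omega(-L)\leq|\lambda_{1-L}|=o(1/L).
\end{equation}
Put $\alpha=\omega(-L)^{1/L}=|\lambda_1\cdots\lambda_L|^{-1/L}$, which is at least $L$ for large $L$, and let $n=\lceil d\alpha L^{1/L}\rceil$. Then
\[
L^2\leq n\leq5L\alpha,\qquad L\alpha^L\leq(n/d)^L\leq eL\alpha^L.
\]

By \eqref{eq-convex}, the second differences of $i\mapsto\log\omega(-i)$ on $[0,L]$ are at least $8(\log L)/L$. Therefore
\[
\omega(-i)\leq\alpha^iL^{-4i(L-i)/L}\leq\alpha^iL^{-2\min(i,L-i)},\quad0\leq i\leq L.
\]
As $\binom Li\leq L^{\min(i,L-i)}$, the $i$-th term of the first sum in \eqref{eq-error} is at most $L^{-\min(i,L-i)}$ for $i<L$, and at most $1/L$ for $i=L$. So this sum is $O(1/L)$.

By \eqref{eq-convex} and \eqref{eq-prod} we also have $|\lambda_{-L}|\leq L^{-4}\omega(L)^{1/L}\leq L^{-4}/\alpha$, so that $n|\lambda_{-L}|\leq\frac12$ for large $L$. Since $\omega(L+i)\leq\omega(L)|\lambda_{-L}|^i$, the second term in \eqref{eq-error} is at most $2eCL\,\omega(-L)\omega(L)$. By \eqref{eq-prod} this tends to $0$ along the chosen values of $L$, which completes the proof.
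\end{proof}

\begin{example}
Let $\lambda_k=2^{-|k-1|}$. Then $W_jW_{1-j}$ does not depend on $j$, so $I+B_\lambda$ is not hypercyclic. Yet \eqref{eq-Z} holds, because $\lambda_n/\lambda_{1-n}=2$ for $n\geq1$. With $r_n=2^{-n}$, all hypotheses of Corollary \ref{c-Z} other than \eqref{eq-gauge} are satisfied. So the regularity of the gauge cannot be dropped.
\end{example}

\section{Outlook}

Corollary \ref{c-Z} and Theorem \ref{t-fast} give different criteria, and we do not know where the transition takes place. Neither result covers weights of size $|k|^{-\kappa}$ with $\kappa\geq\frac12$. Also, the proof of Proposition \ref{p-line} depends on total positivity, while that of Proposition \ref{p-zerofree} depends on the absence of zeros.

\begin{problem}
(a) Find a closed form of condition (iii) in Theorem \ref{t-main} for $a=1$ and weights on $\ZZ$ of size $|k|^{-\kappa}$, $\kappa\geq\frac12$.

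(b) Let $\varphi$ be an arbitrary polynomial. If $\varphi(B_\lambda)$ is hypercyclic, must it be weakly mixing?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AbAb} E. Abakumov and A. Abbar, \emph{On several dynamical properties of shifts acting on directed trees}, arXiv:2402.05038.

\bibitem{BM09} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge University Press, 2009.

\bibitem{BeMa62} A. Beurling and P. Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. 107 (1962), 291--309.

\bibitem{dB68} L. de Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, 1968.

\bibitem{CWZ} X. Chen, C. Wang and Z.-H. Zhou, \emph{$\mathcal F$-transitivity of backward shifts on lattice graphs}, arXiv:2609.34308.

\bibitem{DeRe09} M. De la Rosa and C. Read, \emph{A hypercyclic operator whose direct sum $T\oplus T$ is not hypercyclic}, J. Operator Theory 61 (2009), 369--380.

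\bibitem{Dom97} Y. Domar, \emph{Entire functions of order $\leq1$, with bounds on both axes}, Ann. Acad. Sci. Fenn. Math. 22 (1997), 339--348.

\bibitem{FMM02} N. S. Feldman, V. G. Miller and T. L. Miller, \emph{Hypercyclic and supercyclic cohyponormal operators}, Acta Sci. Math. (Szeged) 68 (2002).

\bibitem{GoSh91} G. Godefroy and J. H. Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. 98 (1991), 229--269.

\bibitem{Gri05} S. Grivaux, \emph{Hypercyclic operators, mixing operators, and the bounded steps problem}, J. Operator Theory 54 (2005), 147--168.

\bibitem{GrPa} K.-G. Grosse-Erdmann and D. Papathanasiou, \emph{Dynamics of weighted shifts on directed trees}, arXiv:2012.15542.

\bibitem{GrPa2} K.-G. Grosse-Erdmann and D. Papathanasiou, \emph{Chaotic weighted shifts on directed trees}, arXiv:2303.03980.

\bibitem{GrPe11} K.-G. Grosse-Erdmann and A. Peris Manguillot, \emph{Linear chaos}, Springer, 2011.

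\bibitem{Hor90} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{JJS12} Z. J. Jab{\l}o\'nski, I. B. Jung and J. Stochel, \emph{Weighted shifts on directed trees}, Mem. Amer. Math. Soc. 216 (2012), no. 1017.

\bibitem{Kar68} S. Karlin, \emph{Total positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{Koo88} P. Koosis, \emph{The logarithmic integral I}, Cambridge University Press, 1988.

\bibitem{LiLi} J. Li and Q. Liao, \emph{Typical dynamical properties of operators on $\ell_p$}, arXiv:2609.10957.

\bibitem{Mar17} R. A. Mart\'inez-Avenda\~no, \emph{Hypercyclicity of shifts on weighted $L^p$ spaces of directed trees}, J. Math. Anal. Appl. 446 (2017), 823--842.

\bibitem{MePa} Q. Menet and D. Papathanasiou, \emph{Dynamics of weighted shifts on $\ell^p$-sums and $c_0$-sums}, arXiv:2408.11153.

\bibitem{MTT} A. Messaoudi, J. L. Tofanin Neto and I. Tsokanos, \emph{Dynamical properties of perturbed weighted shifts}, arXiv:2610.15023.

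\bibitem{Roc69} R. T. Rockafellar, \emph{The elementary vectors of a subspace of $R^N$}, in: Combinatorial mathematics and its applications, University of North Carolina Press, 1969, 104--127.

\bibitem{Sal95} H. N. Salas, \emph{Hypercyclic weighted shifts}, Trans. Amer. Math. Soc. 347 (1995), 993--1004.

\bibitem{Sal99} H. N. Salas, \emph{Supercyclicity and weighted shifts}, Studia Math. 135 (1999), 55--74.

\bibitem{Sal07} H. N. Salas, \emph{Banach spaces with separable duals support dual hypercyclic operators}, Glasgow Math. J. 49 (2007), 281--290.

\bibitem{Shk07} S. Shkarin, \emph{A weighted bilateral shift with cyclic square is supercyclic}, Bull. Lond. Math. Soc. 39 (2007), 1029--1038; arXiv:1209.1458.

\bibitem{Shk08} S. Shkarin, \emph{Existence theorems in linear chaos}, arXiv:0810.1192.

\end{thebibliography}

\end{document}
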